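\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\eqdef}{\mathrel{\mathop:}=}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\LPG}{\mathrm{LPG}}
\newcommand{\lBAM}{\mathrm{lBAM}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}

\title{Grammars over the Lambek Calculus with Permutation and Branching Vector Addition Systems:\\ A Short Proof of Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In (Pshenitsyn, 2022), grammars over the Lambek calculus with permutation ($\LP$-grammars) are shown to have the same power as linearly-restricted branching vector addition systems with states and additional memory (lBVASSAM). We give a short self-contained proof of this theorem. In one direction, a single formula encodes all three kinds of rules of a system, and the encoding is verified in a model whose points record a vector and the size of its derivation. In the other direction, the sequent calculus itself is read as a system. The proof needs no cut admissibility, invertibility, focusing, or permutation of inferences. We also recover, with short proofs, the non-semilinear example and the elimination of the product.
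\end{abstract}

\section{Introduction}\label{sec_intro}

A categorial grammar assigns formulas to letters and leaves it to a logic to decide which words are correct. The power of such grammars therefore depends on the logic. For the Lambek calculus \cite{Lambek58}, it was determined by Pentus \cite{Pentus93}: only context-free languages are generated. For the commutative calculus $\LP$, van Benthem \cite{Benthem91} showed that permutation closures of context-free languages can be generated, and for a long time it was unknown whether anything else can.

Pshenitsyn \cite{Psh22} settled this question by proving that the Parikh images of the languages of $\LP$-grammars are precisely the sets generated by lBVASSAM. These are branching vector addition systems in which some counters are auxiliary and the size of a derivation is linearly bounded. Some of these sets are not semilinear. The journal article \cite{Psh23} states the equivalence for the product-free calculus as well. The idea of supplying each letter with a bounded number of formulas that encode rules was later carried over to other logics by Pshenitsyn \cite{Psh25} and by Moot \cite{Moot26}.

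Most of the work in \cite{Psh22} goes into showing that the encoding of a system in $\LP$ has no unintended derivations. Three lemmas describe what these derivations look like, using invertibility of rules, which is obtained from admissibility of cut. The opposite translation uses cut again, together with a lemma on reordering the steps of a derivation. The related argument in \cite{Moot26} proceeds by focusing and permuting inferences.\footnote{Our comparisons refer to the preprint \cite{Psh22}. The full text of \cite{Psh23} was not available to us.}

In this paper, we prove the same theorem without these tools. We interpret a state $q$ as the set of pairs $(v,n)$ such that $q(v)$ has a derivation of size $n$. With a suitable encoding, the type of each rule then contains the point $(\vec 0,1)$: it changes no counter by itself and costs one step. Adding up points yields both the required derivation and the bound on its size. For the opposite translation, we copy the rules of $\LP$ literally, splitting one of them into two steps, and treat the lexicon in a separate final state.

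Several ingredients are borrowed. The theorem, the definitions, and the distribution of rule types among letters come from \cite{Psh22}. Using subformulas as states and counters, as is done there, goes back to work on linear logic and branching systems \cite{GGS04,LS15}. Verifying an encoding of a counter machine in a model is an idea of Lafont \cite{Lafont96}. Models on subsets of $\Nat^K$ were used for this purpose by Larchey-Wendling and Galmiche \cite{LG13}, see also \cite{FL19}, and our rule types are modelled on their implicational formulas. Our contribution is to combine these ideas, with an extra coordinate for the size, into a direct proof of the exact equivalence.

Sections \ref{sec_prelim} and \ref{sec_systems} recall the two formalisms. Section \ref{sec_main} contains the proof and two corollaries, and Section \ref{sec_concl} is the conclusion.

\section{Preliminaries}\label{sec_prelim}

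Fix an alphabet $\Sigma=\{a_1,\dotsc,a_k\}$. A \emph{language} is a set of finite nonempty multisets over $\Sigma$. The \emph{Parikh image} $\pi(w)\in\Nat^k$ of a multiset $w$ lists the multiplicities of $a_1,\dotsc,a_k$ in $w$. We write $e_i$ for the $i$-th unit vector and $|v|$ for the sum of the coordinates of $v$. A comma between multisets denotes their union, with multiplicities added.

\subsection{Lambek Calculus With Permutation}

\emph{Types} are built from primitive types by means of $/$ and $\cdot$. A \emph{sequent} has the form $\Pi\to C$, where $\Pi$ is a nonempty finite multiset of types and $C$ is a type. The calculus $\LP$ has the axioms $p\to p$ for primitive $p$ and the following rules, in which $\Pi$ and $\Psi$ are nonempty:
\[
\frac{\Pi\to A\qquad \Gamma,B\to C}{\Gamma,B/A,\Pi\to C}\;(/\to)
\qquad\qquad
\frac{\Pi,A\to B}{\Pi\to B/A}\;(\to/)
\]
\[
\frac{\Gamma,A,B\to C}{\Gamma,A\cdot B\to C}\;(\cdot\to)
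\qquad\qquad
\frac{\Pi\to A\qquad \Psi\to B}{\Pi,\Psi\to A\cdot B}\;(\to\cdot)
\]
Its product-free fragment is denoted by $\LP(/)$. The \emph{length} $|\cdot|$ of a type or a sequent counts the occurrences of primitive types and connectives in it.

For a multiset $\Gamma=A_1,\dotsc,A_n$, listed in any fixed order, we put
\[
B/\Gamma\eqdef(\dotsc(B/A_1)/\dotsc)/A_n .
\]
In particular, $B/\Gamma=B$ if $\Gamma$ is empty. Iterating the rules for division gives two derived rules.
\begin{itemize}
\item[(R)] If $\Pi$ is nonempty and $\Pi,\Gamma\to B$ is derivable, then so is $\Pi\to B/\Gamma$.
\item[(L)] If $p$ is primitive and $\Pi_i\to A_i$ is derivable for $i=1,\dotsc,n$, then so is $p/(A_1,\dotsc,A_n),\Pi_1,\dotsc,\Pi_n\to p$.
\end{itemize}
For (L), start with $p\to p$ and apply $(/\to)$ $n$ times.

\begin{definition}
An \emph{$\LP$-grammar} $G=\langle\Sigma,S,\triangleright\rangle$ consists of the alphabet, a type $S$, and a finite relation $\triangleright$ between letters and types. A multiset $a_{i_1},\dotsc,a_{i_r}$ belongs to $L(G)$ if $A_1,\dotsc,A_r\to S$ is derivable for some types $A_h$ with $a_{i_h}\triangleright A_h$. If no product occurs in $G$, we call it an \emph{$\LP(/)$-grammar}.
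\end{definition}

\section{lBVASSAM}\label{sec_systems}

The following definition from \cite{Psh22} extends that of a branching vector addition system with states \cite{VG05}.

\begin{definition}
An \emph{lBVASSAM} $G$ is given by a finite set of states $Q$, an accepting state $s\in Q$, natural numbers $k\le K$ and $F$, and a finite set $\mathcal P$ of rules of three kinds:
\[
p(\delta),\qquad p(x+\delta)\leftarrow q(x+\delta'),\qquad p(x+y)\leftarrow q(x),r(y).
\]
Here $p,q,r\in Q$ and $\delta,\delta'\in\Nat^K$. Rules of the first kind are called \emph{axioms}. A \emph{derivation} is a finite tree of \emph{facts} $q(v)$, $v\in\Nat^K$, in which each node follows from its children by a rule, with vectors from $\Nat^K$ substituted for $x,y$. Its \emph{size} is the number of its nodes.

For $u\in\Nat^k$, let $\iota(u)\in\Nat^K$ be $u$ padded with zeros. The set $L(G)$ consists of those $u\in\Nat^k$ for which $s(\iota(u))$ has a derivation of size at most $F|u|$.
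\end{definition}

Every derivation has a node, so $\vec0\notin L(G)$. Thus each vector in $L(G)$ is the Parikh image of a nonempty multiset.

The three kinds of rules are instances, for $m=0,1,2$, of one scheme:
\begin{equation}\label{eq_rule}
p(x_1+\dotsb+x_m+\delta)\leftarrow q_1(x_1+\delta_1),\dotsc,q_m(x_m+\delta_m).
\end{equation}
This will let us treat them all at once.

\section{Equivalence of lBVASSAM and LP-Grammars}\label{sec_main}

We give a translation in each direction and then collect the results in Theorem~\ref{th_main}.

\subsection{From lBVASSAM to LP-Grammars}

\begin{construction}\label{con_grammar}
Let $G$ be an lBVASSAM. As primitive types, we take its states and new symbols $g_1,\dotsc,g_K$. For $v\in\Nat^K$, let $g\times v$ be the multiset with $v_i$ copies of each $g_i$. A rule $\varphi$ of the form \eqref{eq_rule} is encoded by the type
\[
T(\varphi)\eqdef p\,/\,\bigl(g\times\delta,\ q_1/(g\times\delta_1),\ \dotsc,\ q_m/(g\times\delta_m)\bigr).
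\]
The grammar $\LPG(G)\eqdef\langle\Sigma,s,\triangleright\rangle$ has the assignments
\[
a_i\triangleright g_i\cdot T(\varphi_1)\cdot\dotsc\cdot T(\varphi_j)
\qquad(1\le i\le k,\quad 0\le j\le F,\quad \varphi_1,\dotsc,\varphi_j\in\mathcal P).
\]
\end{construction}

\begin{theorem}\label{th_to_grammar}
For every lBVASSAM $G$, we have $\pi(L(\LPG(G)))=L(G)$.
\end{theorem}

We first turn derivations of $G$ into derivations of sequents.

\begin{lemma}\label{lem_simulate}
Let $p(v)$ have a derivation in $G$ whose nodes use the rules $\varphi_1,\dotsc,\varphi_n$, listed with repetitions. Then $g\times v,T(\varphi_1),\dotsc,T(\varphi_n)\to p$ is derivable in $\LP(/)$.
\end{lemma}

\begin{proof}
We use induction on $n$. Let the root be obtained by a rule $\varphi$ of the form \eqref{eq_rule}, so that $v=x_1+\dotsb+x_m+\delta$. Let $\Theta_j$ be the multiset of the types of the rules used in the $j$-th subderivation; it is nonempty. The induction hypothesis and (R) give
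\[
g\times x_j,\Theta_j\to q_j/(g\times\delta_j)\qquad(j=1,\dotsc,m).
\]
Apply (L) to these sequents and to one axiom $g_i\to g_i$ for each member of $g\times\delta$. The result is $T(\varphi),g\times v,\Theta_1,\dotsc,\Theta_m\to p$. The case $m=0$ is the base of the induction.
\end{proof}

For the way back, we interpret types as subsets of the monoid $M=\Nat^K\times\Nat$, writing $X+Y=\{x+y\mid x\in X,\ y\in Y\}$:
\begin{align*}
\sem{g_i}&\eqdef\{(e_i,0)\}, &
\sem{q}&\eqdef\{(v,n)\mid q(v)\text{ has a derivation of size }n\},\\
\sem{A\cdot B}&\eqdef\sem A+\sem B, &
\sem{B/A}&\eqdef\{z\in M\mid \{z\}+\sem A\subseteq\sem B\}.
\end{align*}
For a multiset $\Gamma$, let $\sem\Gamma$ be the sum of the interpretations of its members, the empty sum being $\{(\vec0,0)\}$. Unfolding the definition of $B/\Gamma$, we get
\begin{equation}\label{eq_div}
z\in\sem{B/\Gamma}\iff\{z\}+\sem\Gamma\subseteq\sem B .
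\end{equation}

\begin{lemma}\label{lem_sound}
If $\Pi\to C$ is derivable, then $\sem\Pi\subseteq\sem C$.
\end{lemma}

\begin{proof}
This holds for the axioms, and each rule preserves it. For $(\to/)$ and $(\cdot\to)$, this is the definition of $\sem{B/A}$ and of $\sem{A\cdot B}$. For $(\to\cdot)$, add the two inclusions. For $(/\to)$, we have
\[
\sem\Gamma+\sem{B/A}+\sem\Pi\subseteq\sem\Gamma+\sem{B/A}+\sem A\subseteq\sem\Gamma+\sem B\subseteq\sem C.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_cost}
For every $\varphi\in\mathcal P$, we have $(\vec0,1)\in\sem{T(\varphi)}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be of the form \eqref{eq_rule}, and take any $(x_j,n_j)\in\sem{q_j/(g\times\delta_j)}$ for $j=1,\dotsc,m$. By \eqref{eq_div}, the fact $q_j(x_j+\delta_j)$ has a derivation of size $n_j$. Applying $\varphi$ to these derivations shows that
\[
(\vec0,1)+(\delta,0)+(x_1,n_1)+\dotsb+(x_m,n_m)\in\sem p .
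\]
Since $\sem{g\times\delta}=\{(\delta,0)\}$, the claim follows from \eqref{eq_div}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th_to_grammar})]
Let $w=a_{i_1},\dotsc,a_{i_r}$ and $v=\iota(\pi(w))$.

Suppose that $s(v)$ has a derivation of size $n\le Fr$. By Lemma \ref{lem_simulate}, a sequent
\[
g_{i_1},\dotsc,g_{i_r},T(\varphi_1),\dotsc,T(\varphi_n)\to s
\]
is derivable. Divide the $n$ rule types into $r$ groups of at most $F$ types each, and use $(\cdot\to)$ to join the $h$-th group to $g_{i_h}$. This shows that $w\in L(\LPG(G))$.

Conversely, suppose that $A_1,\dotsc,A_r\to s$ is derivable, where $a_{i_h}\triangleright A_h$. By Lemma \ref{lem_cost}, each $\sem{A_h}$ contains a point $(e_{i_h},j_h)$ with $j_h\le F$. By Lemma \ref{lem_sound}, the sum $(v,j_1+\dotsb+j_r)$ of these points lies in $\sem s$. So $s(v)$ has a derivation of size at most $Fr$.
\end{proof}

\subsection{From LP-Grammars to lBVASSAM}

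\begin{construction}\label{con_system}
Let $G=\langle\Sigma,S,\triangleright\rangle$ be an $\LP$-grammar. Let $U$ be the finite set of all subtypes of the types occurring in $G$, including these types themselves, and let $\ell$ be the greatest length of a type in $U$. The system $\lBAM(G)$ has $K=k+|U|$ and $F=4\ell+2$. Its last $|U|$ coordinates are indexed by $U$, with unit vectors $e_A$. For a multiset $\Gamma$ over $U$, we let $e_\Gamma$ be the sum of the $e_A$ over its members.

The states are the types in $U$, the pairs $\langle C,A\rangle\in U\times U$, and a new accepting state $s$. The rules are as follows, where all the types mentioned range over $U$:
\[
\begin{array}{lll}
\text{(a)} & p(e_p) & \text{for primitive } p,\\[2pt]
\text{(b)} & C(x+e_{A\cdot B})\leftarrow C(x+e_A+e_B),\\[2pt]
\text{(c)} & (A\cdot B)(x+y)\leftarrow A(x),B(y),\\[2pt]
\text{(d)} & (B/A)(x+e_D)\leftarrow B(x+e_D+e_A),\\[2pt]
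\text{(e)} & \langle C,A\rangle(x+e_{B/A})\leftarrow C(x+e_B),\\[2pt]
\text{(f)} & C(x+y)\leftarrow\langle C,A\rangle(x),A(y),\\[2pt]
\text{(g)} & s(x)\leftarrow S(x),\\[2pt]
\text{(h)} & s(x+e_i)\leftarrow s(x+e_A) & \text{for } a_i\triangleright A.
\end{array}
\]
\end{construction}

\begin{theorem}\label{th_to_system}
For every $\LP$-grammar $G$, we have $L(\lBAM(G))=\pi(L(G))$.
\end{theorem}

\begin{lemma}\label{lem_read}
For $C\in U$, the fact $C(v)$ is derivable if and only if $v=e_\Gamma$ for a multiset $\Gamma$ over $U$ such that $\Gamma\to C$ is derivable. In this case, $C(v)$ has a derivation of size at most $2|\Gamma\to C|$.
\end{lemma}

\begin{proof}
No rule leads out of $s$, so a derivation of $C(v)$ uses only (a)--(f). These rules produce only nonzero vectors whose first $k$ coordinates vanish, that is, vectors $e_\Gamma$ with $\Gamma$ nonempty.

Read a fact $C(e_\Gamma)$ as the sequent $\Gamma\to C$. Then (a), (b), (c), (d) are precisely the axiom, $(\cdot\to)$, $(\to\cdot)$, $(\to/)$ for types from $U$. The summand $e_D$ in (d) expresses that $\Pi$ is nonempty. A state $\langle C,A\rangle$ is entered only by (e) and left only by (f), so these two rules always come together. Together they infer $C(e_\Gamma+e_{B/A}+e_\Pi)$ from $C(e_\Gamma+e_B)$ and $A(e_\Pi)$, which is precisely $(/\to)$. Since $U$ is closed under subtypes, an $\LP$-derivation of a sequent over $U$ contains only types from $U$. Hence derivations translate in both directions.

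In each rule of $\LP$, the length of the conclusion is one more than the total length of the premises. Therefore a derivation of $\Gamma\to C$ has at most $|\Gamma\to C|$ nodes, and each of them is translated into at most two nodes.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th_to_system})]
A derivation of $s(\iota(u))$ consists of a derivation of a fact $S(v)$, one step (g), and a chain of steps (h). By Lemma \ref{lem_read}, the possible $v$ are the vectors $e_\Gamma$ with $\Gamma\to S$ derivable. Each step (h) replaces one member $A$ of $\Gamma$ by a letter $a_i$ with $a_i\triangleright A$, and the last $|U|$ coordinates become zero exactly when all members have been replaced. Thus $s(\iota(u))$ is derivable if and only if $u\in\pi(L(G))$.

In that case, $\Gamma$ has $r=|u|\ge1$ members, and Lemma \ref{lem_read} provides a derivation of size at most $2(r+1)\ell+1+r\le Fr$.
\end{proof}

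\begin{remark}
The summand $e_D$ in (d) is necessary. The corresponding rule in the preprint \cite{Psh22} does not have it and so admits empty antecedents. For instance, for the grammar with $a\triangleright q/(p/p)$ and $S=q$, the system constructed there accepts the Parikh image of $a$, although $q/(p/p)\to q$ is not derivable in $\LP$.
\end{remark}

Since $\pi$ is injective on multisets, Theorems \ref{th_to_grammar} and \ref{th_to_system} give the main theorem of \cite{Psh22}.

\begin{theorem}\label{th_main}
For every language $L$, the following are equivalent:
\begin{enumerate}
\item $L=L(G)$ for some $\LP$-grammar $G$;
\item $\pi(L)=L(G')$ for some lBVASSAM $G'$.
\end{enumerate}
\end{theorem}

\subsection{Corollaries}

Both statements below are also due to Pshenitsyn \cite{Psh22}. For the first one, we use the classical technique of weak computation by moving tokens between two counters \cite{Hack76}.

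\begin{corollary}
Some $\LP$-grammar generates the language with Parikh image $V=\{(l,n)\mid n\ge1,\ 0\le l\le n^2\}$. This language is not the permutation closure of a context-free language.
\end{corollary}

\begin{proof}
Take $k=2$, $K=4$, $F=3$, and denote the unit vectors by $a,b,c_0,c_1$. The system has the states $q_0,q_1,s$, the axiom $q_0(b+c_0)$, and, for $j=0,1$, the rules
\[
\begin{array}{ll@{\qquad}ll}
\text{move:} & q_j(x+a+c_{1-j})\leftarrow q_j(x+c_j), & \text{stop:} & s(x)\leftarrow q_j(x),\\[2pt]
\text{switch:} & q_{1-j}(x+b+2c_{1-j})\leftarrow q_j(x), & \text{erase:} & s(x)\leftarrow s(x+c_j).
\end{array}
\]
Every derivable fact $q_j(l,n,m_0,m_1)$ satisfies
\[
m_0+m_1=2n-1,\qquad l+m_j\le n^2 .
\]
Indeed, the axiom satisfies these conditions, a move changes neither side of them, and after a switch the new value of $l+m_{1-j}$ is at most $n^2+(2n+1)$. Stopping and erasing preserve $l$ and $n$, so only vectors from $V$ are generated.

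Conversely, let $(l,n)\in V$. Perform $n$ rounds of moves, separated by switches. If all earlier rounds are continued as long as possible, the $i$-th round allows $2i-1$ moves. These numbers add up to $n^2$, so we can make exactly $l$ moves in total. Then stop and erase the $2n-1$ tokens. The size of this derivation is $1+(n-1)+l+1+(2n-1)\le3(l+n)$. So the system generates $V$, and Theorem \ref{th_main} applies.

By Parikh's theorem \cite{Parikh66}, the Parikh image of a context-free language is semilinear, that is, a finite union of sets $v_0+\Nat v_1+\dotsb+\Nat v_t$. If such a set lies in $V$, none of its periods $v_1,\dotsc,v_t$ has the form $(l,0)$ with $l>0$, so the ratio $l/n$ is bounded on it. This ratio is unbounded on $V$, so $V$ is not semilinear.
\end{proof}

\begin{corollary}
$\LP$-grammars and $\LP(/)$-grammars generate the same languages.
\end{corollary}

\begin{proof}
By Theorem \ref{th_to_system}, it suffices to remove the product from Construction \ref{con_grammar}. Replace the product of each list $\Delta=g_i,T(\varphi_1),\dotsc,T(\varphi_j)$ by the type $s/(s/\Delta)$, and take $s/(s/s)$ as the distinguished type. We check the two halves of the proof of Theorem \ref{th_to_grammar}.

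In the first half, Lemma \ref{lem_simulate} and the division into groups give a derivable sequent $\Delta_1,\dotsc,\Delta_r\to s$. By (L), we obtain $s/s,\Delta_1,\dotsc,\Delta_r\to s$. Now (R) followed by (L) replaces each $\Delta_h$ in turn by $s/(s/\Delta_h)$; the type $s/s$ keeps the antecedents nonempty. One application of $(\to/)$ finishes the derivation.

The second half goes through because $\sem\Delta\subseteq\sem{s/(s/\Delta)}$ by \eqref{eq_div}, and because $(\vec0,0)\in\sem{s/s}$ implies $\sem{s/(s/s)}\subseteq\sem s$.
\end{proof}

\section{Conclusion}\label{sec_concl}

The equivalence of $\LP$-grammars and lBVASSAM reduces to two observations. A rule of a system is a type that holds at cost one in the model formed by the derivations of that system. A rule of $\LP$ is one or two rules of a system whose states and counters are subtypes. The linear restriction corresponds, in the first case, to the bounded cost of a letter and, in the second case, to the bounded number of symbols in its type. The proof of Theorem \ref{th_main} uses nothing beyond the definitions.

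\end{document}
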